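# Henceforth in intuitionistic temporal logic: completeness, decidability, and non-finite axiomatizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudou, Diéguez and Fernández-Duque axiomatized the intuitionistic temporal logic of dynamical systems without "henceforth". We give complete Hilbert calculi for the full language, with no additional connectives and no infinitary rules. One is for dynamical systems with strong henceforth, and the other is for expanding posets. Each adds an explicit infinite family of axioms to the standard ones. We prove that no finite system suffices, for either logic or for Kremer's weak henceforth. Finally, we prove that the full logic of dynamical systems is decidable under both readings of henceforth.

## 1. Introduction

Formulas are built from variables and ⊥ using ∧, ∨, →, ○ (next), ◇ (eventually), □ (henceforth) and ∀ (everywhere). A *model* consists of a nonempty topological space $X$, a continuous map $f:X\to X$, and an open set $⟦p⟧$ for each variable $p$. We interpret ⊥, ∧, ∨ by ∅, ∩, ∪, and put

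$$⟦φ→ψ⟧=\operatorname{int}\big((X\setminus⟦φ⟧)\cup⟦ψ⟧\big),\qquad ⟦○φ⟧=f^{-1}⟦φ⟧,\qquad ⟦◇φ⟧=\bigcup_{n\ge0} f^{-n}⟦φ⟧ .$$

The set $⟦∀φ⟧$ is $X$ if $⟦φ⟧=X$, and is empty otherwise. Call $U$ *invariant* if $f(U)\subseteq U$. Henceforth has two readings.

* **Weak** (Kremer [10], also used in [1]): $⟦□φ⟧=\operatorname{int}\bigcap_{n\ge0} f^{-n}⟦φ⟧$.
* **Strong** [3]: $⟦□φ⟧$ is the largest invariant open subset of $⟦φ⟧$.

Let $\mathsf{ITL^w}$ and $\mathsf{ITL^s}$ be the corresponding sets of valid formulas. An *expanding poset* is a poset with its up-set topology and a monotone map. There both readings give $\bigcap_n f^{-n}⟦φ⟧$. The logic $\mathsf{ITL^e}$ of expanding posets therefore contains the other two.

### Previous results

Boudou, Diéguez and Fernández-Duque [1] axiomatized the □-free logic of dynamical systems and proved completeness for ℚ. Without □ and ∀, they also proved completeness for expanding posets. They left the axiomatization of all three logics with □ open. Finite sound systems with □ are studied in [3].

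For expanding posets, the ∀-free logic with □ is decidable [2]. Chopoghloo and Moniri [4] axiomatized it using rules with infinitely many premises, and Menéndez Turata [13] gave a cyclic sequent calculus. Fernández-Duque, McLean and Zenger [8] obtained a finite Hilbert calculus after adding co-implication to the language; see also [14].

For dynamical systems, Fernández-Duque [7] proved that the □-free logic is decidable. Decidability with weak henceforth is left open in [3, 7], and decidability with strong henceforth in [1].

### New results

The standard finite calculus $\mathsf B$ and the families (Ab) and (Ch) are defined in §2.

**Theorem 1.** The following hold for the full language, and also when ∀ is omitted from the language and the calculi.

1. $\mathsf B+(\mathrm{Ab})$ is sound and complete for dynamical systems with strong henceforth. It is already complete for systems on ℚ.
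2. For the ◇-free fragment of that logic, the ◇-free part of $\mathsf B$ is complete.
3. $\mathsf B+(\mathrm{Ch})$ is sound and complete for expanding posets.

**Theorem 2.** None of $\mathsf{ITL^w}$, $\mathsf{ITL^s}$, $\mathsf{ITL^e}$ can be axiomatized by the substitution instances of finitely many axioms and finite-premise rules.

**Theorem 3.** $\mathsf{ITL^s}$ and $\mathsf{ITL^w}$ are decidable.

Section 6 also gives a version of Theorem 2 for fragments and intermediate logics. For $\mathsf{ITL^w}$ we settle finite axiomatizability and decidability, but we do not give a transparent infinite family of axioms.

Simulation formulas, quasimodels and path spaces come from [1, 5, 7]. Our use of Kruskal's theorem follows [5, 9]. The hypotheses of (Ab) are modelled on the response rules of Manna and Pnueli [12]. The analogue of Theorem 2 for classical dynamic topological logic was proved in [6] by a different construction.

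## 2. The calculi

The calculus $\mathsf B$ combines the basic system of [3] with the ∀-axioms of [1]. It has the axioms of intuitionistic propositional logic, modus ponens, necessitation for ○, □ and ∀, and the following axioms:

* $¬○⊥$, $\quad ○(φ∨ψ)→○φ∨○ψ$, $\quad ○(φ→ψ)→(○φ→○ψ)$;
* $□(φ→ψ)→(□φ→□ψ)$, $\quad □(φ→ψ)→(◇φ→◇ψ)$;
* $□φ→φ∧○□φ$, $\quad φ∨○◇φ→◇φ$;
* $□(φ→○φ)→(φ→□φ)$, $\quad □(○φ→φ)→(◇φ→φ)$;
* $∀φ∨¬∀φ$, $\quad ∀(φ→ψ)→(∀φ→∀ψ)$, $\quad ∀(φ∨∀ψ)→∀φ∨∀ψ$;
* $∀φ→φ$, $\quad ∀φ→∀∀φ$, $\quad ∀φ↔○∀φ$.

It is sound for the strong semantics [1, 3], which we use throughout §§2–5.

### Patterns

An *$m$-pattern* is a classical Boolean combination of atoms $(i{:}φ)$, where $1\le i\le m$ and $φ$ is a formula. We write ⊓, ⊔, ∼, ⊃ for the classical connectives, with ⊃ binding weakest. A tuple $(x_1,\dots,x_m)$ satisfies $(i{:}φ)$ if $φ$ holds at $x_i$. The pattern $○ρ$ is obtained from $ρ$ by replacing each $(i{:}φ)$ with $(i{:}○φ)$. Thus $\bar x$ satisfies $○ρ$ iff $f(\bar x)$ satisfies $ρ$.

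Patterns serve only to abbreviate formulas. Put $ρ$ in conjunctive normal form. For a clause, let $Γ_i^-$ and $Γ_i^+$ be the sets of formulas that occur in place $i$ negatively and positively, respectively. Translate the clause as $c_1$, where

$$c_{m+1}=⊥,\qquad c_i=\bigwedge Γ_i^-→\Big(\bigvee Γ_i^+∨c_{i+1}\Big).$$

Let $[ρ]$ be the conjunction of the translated clauses. Checking one clause at a time gives the following facts.

* **(P1)** In a poset model, $[ρ]$ holds at $w$ iff every chain $x_1\le\dots\le x_m$ with $w\le x_1$ satisfies $ρ$.
* **(P2)** In any model, if $m=1$, then $⟦[ρ]⟧$ is the interior of the set of points satisfying $ρ$.
* **(P3)** In any model, if $m=2$ and $[ρ]$ holds at $x$, then $(x,y)$ satisfies $ρ$ for all $y$ in some neighbourhood of $x$.

For (P3), either $x$ satisfies a first-place literal of the clause, or $⟦c_2⟧$ is a suitable neighbourhood.

### The new axioms

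**Chain induction (Ch).** For every $m$-pattern $ρ$ and formula $φ$, take the axioms

$$□[ρ⊃○ρ⊓(m{:}φ)]→[ρ⊃(m{:}□φ)],$$
$$□[ρ⊃○ρ⊓{\sim}(m{:}φ)]→[ρ⊃{\sim}(m{:}◇φ)].$$

**Absorption (Ab).** Let $ρ$ be a 1-pattern, and let $σ_0$ be the 2-pattern obtained by moving $ρ$ to place 2. Let $n\ge0$, let $σ_1,\dots,σ_n$ be 2-patterns, and let $φ,ψ_1,\dots,ψ_n$ be formulas. Let $H$ be the conjunction of

$$[ρ⊃○ρ⊓(1{:}φ)],\qquad [ρ⊃σ_n],$$
$$\big[σ_k⊃○σ_{k-1}⊔\big(○σ_k⊓(1{:}◇ψ_k)⊓{\sim}(1{:}ψ_k)\big)\big]\qquad(1\le k\le n).$$

The axiom is

$$□H→[ρ⊃(1{:}□φ)].$$

Informally, $H$ says that $ρ$ defines an invariant subset of $⟦φ⟧$ that absorbs nearby orbits. The $σ_k$ measure progress towards absorption.

We say that $◇ψ$ is *pending* at a point if $◇ψ$ holds there and $ψ$ does not.

**Lemma 2.1.** (Ch) is valid on expanding posets, and (Ab) is valid on all dynamical systems.

*Proof.* Suppose that the antecedent of a (Ch) axiom holds at $w$, and that a chain $\bar x$ above $w$ satisfies $ρ$. For each $t$, the tuple $f^t(\bar x)$ is a chain above $f^t(w)$. By (P1) and induction it satisfies $ρ$. Hence $φ$ holds, or respectively fails, at every $f^t(x_m)$, as required.

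For (Ab), let $W=⟦□H⟧$, an invariant open subset of $⟦H⟧$. The set $R$ of points of $W$ satisfying $ρ$ is invariant and contained in $⟦φ⟧$. Let $U$ consist of the points of $W$ whose orbit stays in $⟦φ⟧$ and meets $R$. Then $U$ is invariant and $R\subseteq U\subseteq⟦φ⟧$. We show that $U$ is open.

Fix $x\in R$ and put $t_n=0$. Given $t_k$ with $k\geq1$, choose $s\ge t_k$ such that $◇ψ_k$ is not pending at $f^s(x)$, and put $t_{k-1}=s+1$. By (P3) and continuity, $x$ has a neighbourhood $V\subseteq W$ such that, for all $y\in V$ and $t\le t_0$:

* $f^t(y)\in⟦φ⟧$;
* $(f^t(x),f^t(y))$ satisfies each bracketed 2-pattern of $H$.

Take $y\in V$. The pair satisfies $σ_n$ at time $0$. If it satisfies $σ_k$ at some time at most $t_k$, it continues to do so until it satisfies $σ_{k-1}$. By the choice of $s$, this happens by time $t_{k-1}$. Thus $y$ enters $R$ by time $t_0$, and $y\in U$. This proves $R\subseteq\operatorname{int}U$.

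Now let $y\in U$, with $f^t(y)\in R$. Then

$$W\cap\bigcap_{i<t}f^{-i}⟦φ⟧\cap f^{-t}(\operatorname{int}U)$$

is a neighbourhood of $y$ inside $U$. So $U$ is open and $R\subseteq⟦□φ⟧$. By (P2), the consequent of (Ab) holds on $W$. ∎

## 3. The canonical model

Fix one of the calculi of Theorem 1 and an unprovable formula $φ_0$. A *prime theory* is a set of formulas that contains the theorems, is closed under modus ponens, omits ⊥, and contains a disjunct of each of its disjunctions. We use the standard extension lemma: if no implication from a finite conjunction of members of $Γ$ to a finite disjunction of members of $Γ'$ is provable, then some prime theory contains $Γ$ and is disjoint from $Γ'$.

Choose a prime theory $x_0$ omitting $φ_0$. Let $M$ be the set of prime theories containing the same formulas of the form $∀χ$ as $x_0$, ordered by inclusion. If ∀ is absent, $M$ consists of all prime theories. Put $f(x)=\{χ:○χ\in x\}$. Write $M\models χ$ if every member of $M$ contains $χ$.

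**Lemma 3.1.** The map $f$ is a monotone map from $M$ to $M$. For $x\in M$:

1. $α→β\in x$ iff every $y\supseteq x$ in $M$ that contains $α$ contains $β$.
2. $◇α\in x$ iff $α\in x$ or $◇α\in f(x)$. Also, $□α\in x$ iff $α\in x$ and $□α\in f(x)$.
3. $∀α\in x$ iff $M\models α$.
4. If $M\models α$, then $M\models□α$.

*Proof.* The ○-axioms and $∀χ↔○∀χ$ give $f(x)\in M$. Monotonicity is clear. By $∀χ∨¬∀χ$, every prime extension of a member of $M$ lies in $M$. So (1) follows from the extension lemma.

For (2), we need the converses of the two unfolding axioms. The formula $δ=α∨○◇α$ satisfies $\vdash○δ→δ$. Hence $◇α$ provably implies $◇δ$, and so $δ$. The formula $ε=α∧○□α$ satisfies $\vdash ε→○ε$. Hence it provably implies $□ε$, and so $□α$.

The forward direction of (3) follows from $∀α→α$. Suppose $M\models α$. The extension lemma gives $\vdash γ→α∨δ$, where $γ$ is a conjunction of ∀-formulas in $x$ and $δ$ is a disjunction of ∀-formulas outside $x$. The ∀-axioms give

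$$\vdash γ→∀γ,\qquad \vdash∀γ→∀(α∨δ),\qquad \vdash∀(α∨δ)→∀α∨δ.$$

Thus $∀α\in x$.

For (4), the induction axiom applied to $∀α→○∀α$ gives $\vdash∀α→□α$, and we use (3). If ∀ is absent, $M\models α$ means $\vdash α$, and necessitation applies. ∎

By (1), fact (P1) holds in $M$, with truth read as membership.

Let $Σ$ be the set of subformulas of $φ_0$, and put $\ell(x)=x\cap Σ$. By downward induction on $t\subseteq Σ$, let $C_t$ be the finite set of formulas

$$δ(t,Γ)=\bigwedge t→\Big(\bigvee(Σ\setminus t)∨\bigvee Γ\Big),\qquad Γ\subseteq\bigcup_{s\supsetneq t}C_s .$$

These are versions of the simulation formulas of [1]. Put $Δ=Σ\cup\bigcup_tC_t$ and $Θ=Δ\cup\{○δ:δ\in Δ\}$. Define

$$x⇝x'\quad\text{iff}\quad \ell(x')=\ell(f(x))\ \text{ and }\ x'\cap Δ\subseteq f(x).$$

In particular, $x⇝f(x)$.

Write $x\equiv y$ if $x\cap Θ=y\cap Θ$. Whether $x⇝x'$ holds depends only on the ≡-classes of $x$ and $x'$. Since $Θ$ is finite, every subset of $M^m$ that is closed under coordinatewise ≡ is defined by an $m$-pattern.

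**Lemma 3.2 (lifting).** If $x\cap Θ\subseteq y$ and $x⇝x'$, then $y⇝y'$ for some $y'\supseteq x'$.

*Proof.* Put $z=f(y)$, so that $x'\cap Δ\subseteq z$. Let $t=\ell(z)$ and $Γ=(\bigcup_{s\supsetneq t}C_s)\setminus z$. Then $δ(t,Γ)\notin z$, and hence $δ(t,Γ)\notin x'$. So some $y'\supseteq x'$ has $\ell(y')=t$ and $y'\cap Γ=\varnothing$.

It remains to check that $δ(s,Γ')\notin z$ implies $δ(s,Γ')\notin y'$. Some extension of $z$ has label $s$ and is disjoint from $Γ'$, so $s\supseteq t$. If $s\ne t$, then $δ(s,Γ')\in Γ$. If $s=t$, then $Γ'\subseteq Γ$. In both cases $δ(s,Γ')\notin y'$. ∎

## 4. Strong henceforth on dynamical systems

Consider a finite directed graph whose vertices are labelled by subsets of $Σ$. An infinite path is *fair* if no $◇α\in Σ$ is pending in all but finitely many of its labels. A path $(w_i)$ *dominates* a path $(v_i)$ if $\ell(v_i)\subseteq\ell(w_i)$ for all $i$.

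A *quasimodel* is a finite nonempty poset $G$ with a monotone labelling $\ell:G\to\mathcal P(Σ)$ and an edge relation ⇝ satisfying the following conditions, for formulas in $Σ$.

* **(Q1)** Labels omit ⊥ and respect the truth tables of ∧ and ∨. We have $α→β\in\ell(v)$ iff every $w\ge v$ with $α\in\ell(w)$ has $β\in\ell(w)$. We have $∀α\in\ell(v)$ iff $α$ lies in every label.
* **(Q2)** If $v⇝v'$, then:
  * $○α\in\ell(v)$ iff $α\in\ell(v')$;
  * $◇α\in\ell(v)$ iff $α\in\ell(v)$ or $◇α\in\ell(v')$;
  * $□α\in\ell(v)$ iff $α\in\ell(v)$ and $□α\in\ell(v')$.
* **(Q3)** If $v\le w$ and $v⇝v'$, then $w⇝w'$ for some $w'\ge v'$.
* **(Q4)** Every vertex starts a fair path.
* **(Q5)** Let $□α\in Σ$. Suppose that $R\subseteq G$ is closed under ⇝, that all its labels contain $α$, and that no fair path in $R$ is dominated by an infinite path in $G\setminus R$. Then all labels in $R$ contain $□α$.

**Lemma 4.1.** For the calculi in Theorem 1(1) and 1(2), the quotient $G=M/{\equiv}$, ordered by inclusion of the sets $x\cap Θ$, is a quasimodel.

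*Proof.* Lemmas 3.1 and 3.2 give (Q1)–(Q3). We identify subsets of $G$ with their preimages in $M$.

*(Q4).* Let $◇α$ be pending at $x$. The set $R$ of points reachable from $x$ in at least one ⇝-step is invariant and closed under ≡. Let $ρ$ define it, and put $β=[{\sim}ρ]$. Thus $β\in y$ iff no point above $y$ lies in $R$. Invariance gives $M\models○β→β$.

If $α$ failed throughout $R$, then $M\models α→β$. Lemma 3.1(4) and the ◇-axioms would give $M\models◇α→β$. But $f(x)\in R$ contains $◇α$ and omits $β$. So a point containing $α$ is reachable from $x$. Every point has a successor, so treating the ◇-formulas cyclically produces a fair path.

*(Q5).* Let $R$ satisfy the hypotheses, and let $ρ$ define it. Form the finite graph

$$D=\{(v,w)\in R\times(G\setminus R):\ell(v)\subseteq\ell(w)\},$$

with coordinatewise edges. List its strongly connected components as $D_1,\dots,D_n$, so that edges from $D_k$ lead only to components $D_j$ with $j\le k$.

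If $D_k$ has an internal edge, take a path inside it that visits each of its vertices infinitely often. By hypothesis, the first coordinate of this path is not fair. Hence some $◇ψ_k$ is pending at the first coordinate of every vertex of $D_k$. If $D_k$ has no internal edge, put $ψ_k=⊥$.

Let $σ_k$ define the set of pairs $(x,y)$ such that $y\in R$ or the class of $(x,y)$ lies in $D_1\cup\dots\cup D_k$. We check that $M\models H$, taking $φ=α$. The first two conjuncts follow at once from (P1).

For the remaining conjuncts, let $x\subseteq y$ satisfy $σ_k$. If $f(y)\in R$, then $○σ_{k-1}$ holds. Otherwise $y\notin R$, and $(x,y)$ and $(f(x),f(y))$ give an edge from some $D_j$ to some $D_i$, with $i\le j\le k$. If $i<k$, then $○σ_{k-1}$ holds. If $i=k$, the edge is internal to $D_k$, so $○σ_k$ holds and $◇ψ_k$ is pending at $x$.

Thus $M\models□H$ by Lemma 3.1(4), and (Ab) gives $□α$ throughout $R$.

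*(Q5) without ◇.* Now every infinite path is fair, so $D$ has no cycles. Let $m=|D|+1$. If $x\in R$ and $x\subseteq y$, then $f^m(y)\in R$, since otherwise the pairs $(f^i(x),f^i(y))$, $i\le m$, would form too long a path in $D$.

Hence $θ=α∧[○^mρ]$ holds throughout $R$. Also, $θ\in x$ implies $f^m(x)\in R$, so $M\models θ→○^mθ$. The formula $θ^*=\bigwedge_{i<m}○^iθ$ therefore holds throughout $R$, implies $α$, and satisfies $M\models θ^*→○θ^*$. The ordinary induction axiom gives $□α$ throughout $R$. ∎

**Lemma 4.2.** If some label of a quasimodel omits $φ_0$, then $φ_0$ fails in a model whose space is countable, second countable and $T_0$.

*Proof.* Call a path a *lasso* if it is fair and ultimately periodic. Fairness depends only on the set of vertices visited infinitely often. So (Q4) implies that every finite path extends to a lasso.

Let $X$ be the set of label sequences of lassos, and let $f$ be the shift. Give $X$ the topology generated by the sets $\{ξ:χ\in ξ_i\}$. It has the stated properties, and $f$ is continuous. A neighbourhood base at $ξ$ is given by

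$$N_n(ξ)=\{η:ξ_i\subseteq η_i\text{ for all }i\le n\}.$$

Write $|χ|=\{ξ:χ\in ξ_0\}$ and put $⟦p⟧=|p|$. We prove $⟦χ⟧=|χ|$ by induction on $χ\in Σ$. The cases ⊥, ∧, ∨, ○, ◇ and ∀ follow from (Q1), (Q2), (Q4) and fairness.

*Implication.* The set $|α→β|$ is open and disjoint from $|α|\setminus|β|$. Conversely, suppose that $ξ$ labels the lasso $(v_i)$ and $α→β\notin ξ_0$. Choose $w_0\ge v_0$ whose label contains $α$ and omits $β$. For each $n$, (Q3) gives a path $w_0,\dots,w_n$ with $w_i\ge v_i$. Extending it to a lasso gives a point of $N_n(ξ)$ in $|α|\setminus|β|$.

*Henceforth.* By (Q2), $|□α|$ is an invariant open subset of $|α|$. Let $U$ be any such subset. Let $R$ consist of the vertices $v$ such that every lasso from $v$ has its label sequence in $U$. Then $R$ is closed under ⇝, and its labels contain $α$. Moreover:

> (∗) If $N_n(ξ)\subseteq U$ and $w_0,\dots,w_n$ is a path with $ξ_i\subseteq\ell(w_i)$ for $i\le n$, then $w_n\in R$.

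Indeed, prefixing $w_0,\dots,w_{n-1}$ to any lasso from $w_n$ gives a sequence in $N_n(ξ)$, and $U$ is invariant.

Suppose that a fair path in $R$ were dominated by a path outside $R$. As $G\times G$ is finite, we could take both paths ultimately periodic. The first would have its label sequence in the open set $U$, contradicting (∗). So (Q5) gives $□α$ throughout $R$.

Finally, let $ξ\in U$. Applying (∗) to a lasso labelled by $ξ$ gives $□α\in ξ_n$ for some $n$. Every $ξ_i$ contains $α$, so (Q2) gives $□α\in ξ_0$. Thus $U\subseteq|□α|$. ∎

The next proof adapts Ponomarev's representation of first countable spaces as open images of metric spaces.

**Lemma 4.3.** A formula that fails in a countable, second countable $T_0$ model fails in a model on ℚ.

*Proof.* Let $(B_k)_{k\in\mathbb N}$ be a base of $X$. Let $Y\subseteq\mathbb N^{\mathbb N\times\mathbb N}$ consist of the arrays $s$ for which there is $x\in X$ such that, for every $i$, the family $\{B_{s(i,j)}:j\in\mathbb N\}$ is a neighbourhood base at $f^i(x)$. By $T_0$, this point is unique; call it $π(s)$. Put $g(s)(i,j)=s(i+1,j)$. The maps $π$ and $g$ are continuous, and $πg=fπ$.

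A cylinder prescribing finitely many values $s(i,j)=k_{ij}$ is mapped by $π$ onto the open set $\bigcap f^{-i}B_{k_{ij}}$. For each cylinder and each point of its image, choose a preimage in that cylinder. Let $Y_0$ be the countable $g$-invariant set generated by these choices. Then $π:Y_0\to X$ is open and surjective.

The space $Y_0\times\mathbb Q$ is countable, metrizable and has no isolated points. By Sierpiński's theorem it is homeomorphic to ℚ. Equip it with $g\times\mathrm{id}$. It maps onto $X$ by a continuous open map commuting with the dynamics. Taking preimages under such a map commutes with every connective. For □, this holds because both images and preimages of invariant open sets are invariant and open. ∎

Lemmas 2.1 and 4.1–4.3 prove **Theorem 1(1) and 1(2)**.

They also show that $φ_0\notin\mathsf{ITL^s}$ iff some quasimodel with at most $2^{|Θ|}$ vertices has a label omitting $φ_0$. This bound is computable. Conditions (Q1)–(Q5) are decidable, using strongly connected components for (Q4) and (Q5). Hence **$\mathsf{ITL^s}$ is decidable**.

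## 5. Expanding posets

Let $M$ now be the canonical model of $\mathsf B+(\mathrm{Ch})$. A chain $\bar y$ is *reachable* from a chain $\bar x$ if some finite sequence of chains leads from $\bar x$ to $\bar y$ by coordinatewise ⇝-steps. We allow zero steps.

**Lemma 5.1.** Let $x_1\subseteq\dots\subseteq x_m$ in $M$. If $◇α\in\ell(x_m)$, then some reachable chain has $α$ in its last member. If $□α\in Σ\setminus\ell(x_m)$, then some reachable chain omits $α$ from its last member.

*Proof.* Let $ρ$ define the set of tuples that are coordinatewise equivalent to a reachable chain. Suppose that a chain $\bar y$ is equivalent to a reachable chain $\bar z$. Then $f(\bar y)$ is a chain and $\bar z⇝f(\bar y)$. Thus $M\models[ρ⊃○ρ]$.

If either assertion failed, (P1) and Lemma 3.1(4) would give the antecedent of the corresponding (Ch) axiom throughout $M$. Its consequent, applied to $\bar x$, would contradict the hypothesis. ∎

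*Proof of Theorem 1(3).* A *snapshot* is a finite forest $T$, with its roots at the bottom, together with a monotone map $h:T\to M$. It is *saturated* if, whenever $α→β\in Σ\setminus h(a)$, there is $b\ge a$ with $α\in h(b)$ and $β\notin h(b)$.

Any snapshot can be saturated by repeatedly adding leaves. If $α\in h(a)$, then $a$ is its own witness. Otherwise Lemma 3.1(1) supplies a child with a strictly larger label. Each node needs at most $|Σ|$ new children, and labels increase at most $|Σ|$ times along a branch, so the process terminates.

We can *advance* a snapshot as follows. Let $a_1<\dots<a_m$ be all the nodes below or equal to a given node, and let $\bar y$ be a chain with $h(a_i)⇝y_i$. Put $h'(a_i)=y_i$, and put $h'(r)=f(h(r))$ at every other root $r$. Working upwards, Lemma 3.2 extends $h'$ to a monotone map with $h(b)⇝h'(b)$ for all $b\in T$. Then saturate. This never changes the ancestors of an existing node, so we can follow any sequence of chains given by Lemma 5.1.

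Start with a saturated snapshot that has a root omitting $φ_0$, and a root omitting $α$ for each $∀α\in Σ\setminus x_0$. Construct snapshots $(T_t,h_t)$, with $T_0\subseteq T_1\subseteq\cdots$, by treating infinitely often each pair consisting of a node and a formula $◇α$ or $□α$ of $Σ$. To treat a pair, apply Lemma 5.1, if its hypothesis holds, to the current chain ending at that node, and advance along the resulting sequence. In either case, advance one further step using $f$.

Let $W=\{(t,a):a\in T_t\}$. Put $(t,a)\le(s,b)$ iff $t=s$ and $a\le b$. The map $(t,a)\mapsto(t+1,a)$ is monotone. Make $p$ true at $(t,a)$ iff $p\in h_t(a)$.

By induction, $χ\in Σ$ holds at $(t,a)$ iff $χ\in h_t(a)$. Saturation handles implication. The initial roots and Lemma 3.1(3) handle ∀. The equivalences in (Q2) hold along each sequence $h_t(a),h_{t+1}(a),\dots$. They handle ○ and one direction each for ◇ and □. They also show that an unfulfilled $◇α$, or an unwitnessed failure of $□α$, persists until its next treatment, which supplies the witness.

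Thus $φ_0$ fails in $W$. Soundness was proved in §2. ∎

## 6. No finite axiomatization

Fix $n\ge1$ and put $N=2n-1$. Take variables $p_1,\dots,p_N$, and write $p_0=⊤$ and $p_{N+1}=⊥$. Let $π_n$ be the conjunction of the formulas $p_{j+1}→p_j$ for $1\le j<N$ and the formulas

$$p_i∧○p_j→p_{i+1}∨○p_{j+1}\qquad(0\le i,j\le N,\ i\text{ odd},\ j\text{ even}).$$

Define

$$γ_n=\big(□(π_n∧◇p_N)∧p_N\big)→□p_1 .$$

**Lemma 6.1.** The formula $γ_n$ is valid under both readings of □.

*Proof.* The *level* of a point is the largest $j$ such that $p_j$ holds there. Along an orbit on which $π_n$ always holds, an odd level is followed by an odd level, and $p_1$ holds at every odd level.

For the weak reading, the antecedent defines an open set of points whose orbits have only odd levels. This set is therefore contained in $⟦□p_1⟧$.

For the strong reading, let $O=⟦□(π_n∧◇p_N)⟧$ and

$$U=O\cap\bigcup_t\Big(f^{-t}⟦p_N⟧\cap\bigcap_{i\le t}f^{-i}⟦p_1⟧\Big).$$

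This is an open subset of $⟦p_1⟧$ that contains every point of $O$ of odd level. It is invariant: a point with witness $t>0$ maps to a point with witness $t-1$, and a point with witness $0$ maps to a point of odd level. Hence $O\cap⟦p_N⟧\subseteq U\subseteq⟦□p_1⟧$. ∎

We now define a nonstandard interpretation that refutes $γ_n$. Let $W$ be the countable set of sequences $u\in\{0,\dots,N\}^{\mathbb N}$ that are eventually equal to $N$, and in which every odd entry is followed by an odd entry. Order $W$ pointwise and let $f$ be the shift. Every orbit reaches the greatest element $N^ω$.

Put $\|p_j\|=\{u:u_0\ge j\}$, and interpret all other variables by ∅. Extend $\|\cdot\|$ by the poset semantics, except that **□ is interpreted as ∀**. Then $\|π_n∧◇p_N\|=W$ and $\|□p_1\|=\varnothing$. Hence $\|γ_n\|\ne W$.

**Lemma 6.2.** For every $χ$, membership in the up-set $\|χ\|$ depends only on the first $d$ entries, for some $d$.

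*Proof.* Use induction on $χ$. Formulas beginning with □, ∀ or ◇ have value ∅ or $W$. For ◇, this is because every nonempty up-set contains $N^ω$. The connective ○ increases $d$ by one.

The only remaining nontrivial case is implication. Let $d$ work for $α$ and $β$. Suppose that $u$ and $u'$ agree on their first $d$ entries and that $u\le v\in\|α\|\setminus\|β\|$. Then $v_0\cdots v_{d-1}N^ω$ is an element of $\|α\|\setminus\|β\|$ above $u'$. ∎

**Lemma 6.3.** Let $Φ$ be closed under subformulas, with $|Φ|<n$, and let $σ$ be a substitution. There is an ordinary poset model in which each $χ\in Φ$ holds everywhere iff $\|σχ\|=W$.

*Proof.* Put $\ell(u)=\{χ\in Φ:u\in\|σχ\|\}$. This labelling is monotone and depends only on the first $d$ entries, for some $d\ge1$. For this proof, write $u⇝v$ if $v\le f(u)$ and $\ell(v)=\ell(f(u))$.

We claim that this graph is strongly connected. The labels $\ell(j^dN^ω)$, for $0\le j\le N$, form a chain with fewer than $n$ strict increases. So there is an even $k$ with

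$$\ell(k^dN^ω)=\ell((k+1)^dN^ω).$$

Every point reaches $N^ω$ by shifts. For any $v\in W$ we have $k^dv\in W$, because $k$ is even, and

$$N^ω⇝N^d(k+1)^dN^ω⇝\cdots⇝N(k+1)^dN^ω⇝k^dv⇝\cdots⇝v .$$

The omitted steps are shifts. This proves the claim.

Let $X$ be the set of infinite ⇝-paths that visit every element of $W$ infinitely often. Every element of $W$ starts such a path. Order $X$ pointwise, use the shift as its map, and make a variable $q$ true at $ξ$ iff $ξ_0\in\|σq\|$. We show by induction that $χ\in Φ$ holds at $ξ$ iff $χ\in\ell(ξ_0)$.

The cases ⊥, ∧, ∨ and ○ are immediate. Since $ξ$ visits all of $W$, it satisfies $◇α$ iff $\|σα\|\neq\varnothing$. Likewise, it satisfies $□α$, or $∀α$, iff $\|σα\|=W$. These are exactly the conditions given by $\|\cdot\|$.

If $α→β\in\ell(ξ_0)$, then $α→β$ holds at $ξ$, because $η\geξ$ implies $η_0\geξ_0$. Otherwise choose $v\geξ_0$ with $α\in\ell(v)$ and $β\notin\ell(v)$. Inductively, $f^i(v)\geξ_i$ for all $i$. Choose $i\ge1$ with $ξ_i=N^ω$. Then $f^i(v)=ξ_i$, so

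$$v,f(v),\dots,f^{i-1}(v),ξ_i,ξ_{i+1},\dots$$

is an element of $X$ above $ξ$. It satisfies $α$ and not $β$. ∎

Call a rule *poset-sound* if, in each poset model where its premises hold everywhere, its conclusion holds everywhere. Modus ponens, necessitation and the rules of [1] are poset-sound.

**Proposition 6.4.** A calculus given by the substitution instances of finitely many axioms from $\mathsf{ITL^e}$ and finitely many finite-premise poset-sound rules proves $γ_n$ for only finitely many $n$.

*Proof.* Let $Φ$ be the set of all subformulas of the axioms and rules, and take $n>|Φ|$. By Lemma 6.3, every axiom instance has value $W$, and every rule instance preserves having value $W$. But $\|γ_n\|\ne W$. ∎

*Proof of Theorem 2.* Suppose that a finite calculus axiomatizes one of the three logics, say $Λ$. Discard any rule that has no instance with provable premises. By Lemma 6.1 and Proposition 6.4, it suffices to show that the remaining rules are poset-sound.

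Let $α$ be the conjunction of the premises of such a rule, and let $β$ be its conclusion. Choose a substitution $σ$ with $σα\in Λ$, and define

$$τ(q)=(∀α∧q)∨(¬∀α∧σq).$$

In a model where $α$ holds everywhere, $τ$ acts as the identity. In every other model it acts as $σ$. Hence $τα\in Λ$, and the rule gives $τβ\in Λ\subseteq\mathsf{ITL^e}$. So $β$ holds everywhere in any poset model where $α$ does. ∎

Proposition 6.4 applies to every sublogic of $\mathsf{ITL^e}$ that contains all the $γ_n$, including the ∀-free fragments of our three logics. In particular, the standard axioms remain incomplete for expanding posets after adding the constant domain axiom $□(p∨q)→□p∨◇q$ of [3].

The conjunct $◇p_N$ was not needed for the weak reading. Deleting it gives the same result for the ◇-free fragments of $\mathsf{ITL^w}$ and $\mathsf{ITL^e}$, in contrast with Theorem 1(2).

## 7. Weak henceforth is decidable

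We now use the weak semantics. Fix $φ_0$, its set of subformulas $Σ$, and a set $Π$ of ∀-formulas of $Σ$. A *$Π$-model* is a model in which the true ∀-formulas of $Σ$ are exactly those in $Π$. It suffices to decide, for each $Π$, whether $φ_0$ fails in some $Π$-model.

### Frames and trees

A *state* is a pair $q=(t,g)$ with $g\subseteq t\subseteq Σ$ such that:

* $t$ omits ⊥ and respects ∧ and ∨;
* the ∀-formulas in $t$ are exactly those in $Π$;
* $α\in t$ whenever $∀α\in Π$.

Here $t$ records what is true now, and $g$ records what is true along the whole orbit. In this way each point of a $Π$-model has a state. Write $(t,g)▷(t',g')$ if $t,t'$ satisfy the ○ and ◇ clauses of (Q2), and $g=t\cap g'$.

A *frame* is a possibly infinite preordered set whose points $a$ carry states $q(a)=(t(a),g(a))$. We require that $t$ be monotone and that, for formulas in $Σ$:

* $α→β\in t(a)$ iff every $b\ge a$ with $α\in t(b)$ has $β\in t(b)$;
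* $□α\in t(a)$ iff $α\in g(b)$ for every $b\ge a$.

A *step* is a monotone map $f$ between frames such that $q(a)▷q(f(a))$ for all $a$. A *run* is a finite sequence of frames connected by steps. The successive images of a point form its *thread*.

A *tree* is, recursively, a pair $(q,T)$, where $q$ is a state and $T$ is a finite set of trees. Leaves have height 1. A point *matches* $(q,T)$ if it has state $q$ and sees every member of $T$. A point $a$ *sees* a tree if some $b\ge a$ matches it. Equivalently, the tree has a monotone, state-preserving map into $\{b:b\ge a\}$.

Kruskal's theorem [11] says that every infinite sequence of finite trees with labels from a finite set has an earlier member that embeds homeomorphically into a later one, preserving labels. Consequently:

> **(K)** In every infinite sequence of trees $τ_0,τ_1,\dots$ there are $i<j$ such that every point seeing $τ_j$ sees $τ_i$.

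Let $V_d(a)$ be the finite set of trees of height at most $d$ seen by $a$, with $V_0(a)=\varnothing$. Put $θ_d(a)=(q(a),V_d(a))$. This is a tree of height at most $d+1$, and $a$ matches it.

For $d\ge1$, define a finite graph $G_d$. Its vertices are the trees $θ_d(a)$, for all points $a$ of all frames. There is an edge from $θ$ to $θ'$ if, for some step $f$, some point $a$ matches $θ$ and has $θ_d(f(a))=θ'$. Applying $θ_d$ to any thread gives a path in $G_d$.

**Lemma 7.1.** The graph $G_d$ is computable from $Σ$, $Π$ and $d$.

*Proof.* Preorder the vertices by putting $θ_d(a)\le θ_d(b)$ iff $t(a)\subseteq t(b)$ and $V_d(a)\supseteq V_d(b)$. Given a step $f:P\to P'$, replace $P'$ by its image under $θ_d$. Replace $P$ by the set of pairs $(θ_d(a),θ_d(f(a)))$, with the product preorder and with state $q(a)$. Replace $f$ by the second projection.

The quotient maps are monotone and preserve states, so every tree seen by a point is seen by its image. The converse holds for trees of height at most $d$, by induction on height. Indeed, suppose that the image of $b$ lies above the image of $a$ and matches $τ$. By induction $b$ matches $τ$, so $τ\in V_d(b)\subseteq V_d(a)$.

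Thus $θ_d$ is preserved. Since $d\ge1$, each point has the same states above it as before, so the quotients are frames. Every vertex and edge therefore has a witness of computably bounded size. ∎

For a $Π$-model $X$, let $X^*$ be the set of ultrafilters on $X$. Put $a\le b$ if every open set in $a$ belongs to $b$. For $A\subseteq X$,

$$\overline A\in a\quad\text{iff}\quad A\in b\text{ for some }b\ge a.\tag{†}$$

For the forward direction, $A$ and the open members of $a$ have the finite intersection property. For the reverse direction, consider the open set $X\setminus\overline A$.

Let $X_q$ be the set of points of state $q$. Give $a\in X^*$ the unique state $q$ with $X_q\in a$. By (†) and the semantics of → and □, this makes $X^*$ a frame. The map $a\mapsto\{A:f^{-1}A\in a\}$ is monotone, by continuity. It is a step, because if it takes state $q$ to state $q'$, then $X_q\cap f^{-1}X_{q'}\neq\varnothing$. We identify points of $X$ with principal ultrafilters.

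Call a tree *real* if it is seen in $X^*$ for some $Π$-model $X$.

**Lemma 7.2.** A tree seen in $X^*$ is matched in $X^*$ by a point of $X$.

*Proof.* For $τ=(q,T)$, define recursively $X_τ=X_q\cap\bigcap_{υ\in T}\overline{X_υ}$. By (†) and induction, $a$ matches $τ$ iff $X_τ\in a$. If $τ$ is seen, then $X_τ$ is nonempty, and any of its points matches $τ$. ∎

### Turning paths into runs

Let $F$ be a finite set of trees. Let $S$ be the set of all subtrees of its members, including the members themselves. Put

$$d=d(F)=3|Σ|+|S|+1.$$

A point is *safe* if it sees no member of $F$. Points above safe points are safe. A vertex $(q,V)$ of $G_d$ is *safe* if $V\cap F=\varnothing$. Members of $F$ have height less than $d$, so $a$ is safe iff $θ_d(a)$ is safe.

The key feature of the next lemma is that $d$ does not depend on the length of the path.

**Lemma 7.3.** Let $v_0,\dots,v_n$ be a path in $G_d$ with $v_n$ safe. There is a run $P_0\to\dots\to P_n$ and a point of $P_0$ matching $v_0$ whose thread has the states of $v_0,\dots,v_n$ and ends at a safe point.

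*Proof.* We use induction on $n$. The case $n=0$ follows from the definition of a vertex.

Let $n\ge1$. By induction, take a run $P_1\to\dots\to P_n$ and a point $c_0\in P_1$ for the path $v_1,\dots,v_n$. The first edge supplies a step $f:P\to P'$ and a point $x_0\in P$ matching $v_0$, with $θ_d(f(x_0))=v_1$. Since $c_0$ matches $v_1$,

$$q(f(x_0))=q(c_0),\qquad V_d(f(x_0))\subseteq V_d(c_0).\tag{1}$$

We enlarge the run so that this step can be attached to it.

*Ranks.* Write $a^1=a,a^2,\dots,a^n$ for the thread of $a\in P_1$. Associate with $a$ the four sets

$$t(a),\qquad \bigcap_{j=1}^n t(a^j),\qquad t(a^n),\qquad \{τ\in S:a^n\text{ does not see }τ\}.$$

Each is monotone in $a$. Let $r(a)\le d-1$ be the sum of their sizes. If $a\le b$ and $r(a)=r(b)$, then all four sets agree for $a$ and $b$.

*Enlarging the run.* For every such pair $a\le b$, add a new thread $e^1,\dots,e^n$. Put $e^i$ in the same position of the preorder as $a^i$, so that $a^i\le e^i\le a^i$. Give it the state

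$$t(e^i)=t(a^i),\qquad g(e^i)=g(b^n)\cap\bigcap_{j=i}^n t(a^j).$$

Call the enlarged structures $P_i^+$. Let $c\mapsto\bar c$ be the projection $P_i^+\to P_i$ that fixes old points and sends $e^i$ to $a^i$. Thus $c\le c'$ iff $\bar c\le\bar c'$.

By construction $q(e^i)▷q(e^{i+1})$. Since $g(b)=g(b^n)\cap\bigcap_j t(b^j)$, agreement of the first three sets gives

$$q(e^1)=q(b),\qquad q(e^n)=q(b^n).\tag{2}$$

Each $P_i^+$ is a frame. The only new requirement is that $□α\in t(c)$ and $c\le e^i$ imply $α\in g(e^i)$. In that situation $\bar c\le a^i\le b^i$. Hence $α\in g(a^i)\subseteq\bigcap_{j\ge i}t(a^j)$ and $α\in g(b^i)\subseteq g(b^n)$, as needed.

Next, if $c\in P_n^+$ sees $τ\in S$, then $\bar c$ sees $τ$ in $P_n$. We prove this by induction on $τ$. If the matching point above $c$ is old, the induction hypothesis applies directly to the children of $τ$. Suppose that it is a new point $e^n$. By induction, $a^n$ sees the children of $τ$ in $P_n$. By agreement of the fourth set, so does $b^n$. By (2), $b^n$ matches $τ$, and $b^n\ge\bar c$. In particular, the thread of $c_0$ still ends at a safe point.

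*A simulation.* Let $Z$ consist of the pairs $(y,c)\in P'\times P_1^+$ such that

$$q(y)=q(c)\quad\text{and}\quad V_{d-r(\bar c)}(y)\subseteq V_{d-r(\bar c)}(\bar c).$$

The last set is computed in the original frame $P_1$. By (1), $(f(x_0),c_0)\in Z$. We claim:

$$\text{if }(y,c)\in Z\text{ and }y\le y',\text{ then }(y',c')\in Z\text{ for some }c'\ge c.\tag{3}$$

Put $a=\bar c$ and $j=d-r(a)\ge1$. We have $θ_{j-1}(y')\in V_j(y)\subseteq V_j(a)$, so some $b\ge a$ in $P_1$ matches $θ_{j-1}(y')$. There are two cases.

* If $r(b)>r(a)$, then $d-r(b)\le j-1$, and we take $c'=b$.
* If $r(b)=r(a)$, take the new point $c'=e^1$ associated with $(a,b)$. By (2), it has the state of $y'$. Its projection is $a$, and $V_j(y')\subseteq V_j(y)\subseteq V_j(a)$.

This proves (3).

*Attaching the step.* Let

$$P_0=\{(x,c)\in P\times P_1^+:(f(x),c)\in Z\},$$

with the product preorder and with $q(x,c)=q(x)$. By (3), if $(x,c)\in P_0$ and $x\le x'$, then some $(x',c')\in P_0$ lies above $(x,c)$. It follows that $P_0$ is a frame and that $(x,c)$ matches the same trees as $x$. The second projection is a step $P_0\to P_1^+$. The point $(x_0,c_0)$ has the required thread. ∎

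### The algorithm

Call an infinite path in $G_{d(F)}$ *good* if it visits safe vertices infinitely often and its states $(t_i,g_i)$ satisfy

$$g_i=\bigcap_{j\ge i}t_j,\qquad ◇α\in t_i\iff α\in\bigcup_{j\ge i}t_j\quad(◇α\in Σ).$$

Edges respect ▷. So these two conditions say exactly that no formula stays in $t_i\setminus g_i$ from some point on, and that no ◇-formula stays pending from some point on. Goodness therefore depends only on the set of vertices visited infinitely often. In particular, it is decidable whether a vertex starts a good path.

The algorithm is as follows.

1. Start with $F=\varnothing$.
2. Compute $G_{d(F)}$. If some safe vertex starts no good path, add that vertex, which is a tree, to $F$, and repeat this step.
3. Otherwise, answer "yes" iff, for each $χ\in\{φ_0\}\cup\{α:∀α\in Σ\setminus Π\}$, some safe vertex has $χ\notin t$.

**Termination.** Each added tree is a safe vertex. It is therefore seen by a point that sees none of the previously added trees. By (K), only finitely many trees are added.

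**If $φ_0$ fails in a $Π$-model, the answer is "yes".** We first show by induction that no member of $F$ is real. Suppose that this holds for the current $F$, and let $v$ be a real vertex. By Lemma 7.2, a point $x$ of some $Π$-model matches $v$. Then

$$v,\ θ_d(f(x)),\ θ_d(f^2(x)),\dots$$

is a path whose states are those of an actual orbit. Its vertices after the first are safe, since no member of $F$ is real. So the path is good, and $v$ is not added.

Consequently, $θ_d(x)$ is safe for every point $x$ of every $Π$-model. A $Π$-model refuting $φ_0$ thus supplies all the vertices required in step 3.

**If the answer is "yes", then $φ_0$ fails in a $Π$-model.** Let $X$ be the set of good paths in the final graph, with the shift map. Give it the topology generated by the sets $\{ξ:χ\in t(ξ_i)\}$. Make $p$ true at $ξ$ iff $p\in t(ξ_0)$. We prove by induction that $χ\in Σ$ holds at $ξ$ iff $χ\in t(ξ_0)$.

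The cases ⊥, ∧, ∨, ○ and ◇ follow from the definitions. The case ∀ follows from the definition of a state and from step 3, since every safe vertex starts a good path.

Let $χ$ be $α→β$ or $□α$. Call a state $(t,g)$ a *counterexample* to $χ$ if $α\in t$ and $β\notin t$ in the first case, or if $α\notin g$ in the second. By the induction hypothesis and goodness, $χ$ holds at $ξ$ iff some neighbourhood of $ξ$ contains no path whose initial state is a counterexample.

If $χ\in t(ξ_0)$, then $\{η:χ\in t(η_0)\}$ is such a neighbourhood, because the state of every vertex occurs in a frame.

Suppose $χ\notin t(ξ_0)$. Take an arbitrarily large $n$ with $ξ_n$ safe, and apply Lemma 7.3 to $ξ_0,\dots,ξ_n$. Let $a\in P_0$ be the resulting point. Since $P_0$ is a frame, the state of some $b\ge a$ is a counterexample to $χ$. The thread of $b$ lies above that of $a$, so it ends at a safe point. Its image under $θ_d$ therefore extends to a good path $η$, with $t(ξ_i)\subseteq t(η_i)$ for $i\le n$. Such paths occur in every neighbourhood of $ξ$, so $χ$ fails at $ξ$.

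This completes the induction. Hence $X$ is a $Π$-model, and by step 3 it refutes $φ_0$.

Thus $\mathsf{ITL^w}$ is decidable. Together with §4, this proves **Theorem 3**. ∎
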